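\documentclass{article}
\usepackage{amsmath,amssymb}
\def\pa{\partial}
\def\R{\mathbb{R}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\begin{center}
{\Large\bf A Well-Posed Reformulation of the SMS Braneworld with Matter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a second-order formulation of the full brane-bulk system of Shiromizu, Maeda and Sasaki (SMS) and prove that its Cauchy problem is locally well posed. The brane may carry scalar fields with any potential and perfect fluids with sound speeds strictly between zero and that of light. The result is nonlinear, holds for smooth data, and assumes no symmetry besides the $Z_2$ reflection. With matter present, the usual energy estimates lose derivatives at the brane. We overcome this by letting the shift obey its own hyperbolic equation on the brane and by estimating fast and slow frequencies separately. We then show that, in any split of the brane equations into `brane' and `bulk' terms, the anisotropic stress of the `bulk' term and all its time derivatives can be chosen freely at the initial time. Finally, an explicit example shows that the linearized problem for a dust brane can be ill posed.
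\end{abstract}

\hspace{0.08in} PACS numbers: 04.50.+h, 04.20.Ex

\section{Introduction}

In the SMS braneworld \cite{SMS}, matter lives on a timelike hypersurface in a 5-d bulk which obeys the Einstein field equations (EFE). The two are coupled by the junction conditions (JC), and the induced braneworld EFE (BEFE) are not closed. Anderson and Tavakol \cite{AT1} showed that the division of the BEFE into `brane' and `bulk' terms depends on the formulation. They concluded that one should study the full system instead of truncating it, and suggested that second-order formulations might lead to theorems about it. Their formulations describe evolution away from the brane. As they explained in \cite{AT2}, one really needs evolution in time, for which they treated the construction of data but left well-posedness open.

The closest result obtained since is due to Fournodavlos and Smulevici \cite{FS}. They proved well-posedness of the 4-d vacuum EFE with an umbilic boundary, which corresponds to a brane with tension but no matter. An and Anderson \cite{AA} treat boundaries whose metric is prescribed. With matter on the brane, Deffayet \cite{Def} showed that individual linear scalar modes about a cosmological background obey a well-posed problem, and Wang and Choptuik \cite{WC} evolved a spherically symmetric scalar field numerically. We know of no nonlinear theorem for a brane with matter and without symmetry or analyticity.

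The obstacle is that the JC are Neumann conditions on the metric. The Neumann problem for the wave equation loses derivatives for waves which graze the boundary \cite{Tat}. For pure tension this does no harm, since the Neumann data are algebraic in the metric. But matter is driven by first derivatives of the metric and feeds back into the Neumann data, so the energy estimate of \cite{FS} does not close. Grazing waves are known to cause losses, and even ill-posedness, for other gravitational boundary conditions \cite{SAL,LSW}.

Here we find a second-order formulation for which the estimates do close. We prove existence, geometric uniqueness and continuous dependence for the full system (Theorem 1). From \cite{FS} we take the use of the Codazzi equation to propagate a wave gauge. The new ingredients are a boundary equation for the shift, a cancellation between the lapse and the scalar fields, and a splitting of frequencies which exploits the gap between the sound and light cones. We also determine exactly which Taylor series in time the brane fields can have locally (Theorem 2). This makes the case of \cite{AT1} against truncations into a theorem.

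In Sec 2 we state the system and its data. In Sec 3 we reformulate it, and in Sec 4 we solve its linearization. In Sec 5 we prove well-posedness. In Sec 6 we treat truncations and dust. Sec 7 discusses what remains open.

\section{The brane-bulk system in brief}

We work on one side $z\geq0$ of the brane $\Upsilon=\{z=0\}$, with $\kappa_5=1$. The coordinates are $x^A=(x^a,z)$ and $x^a=(t,x^i)$. The metric is split as
\begin{equation}
g=\alpha^2dz^2+h_{ab}(dx^a+\beta^adz)(dx^b+\beta^bdz).
\end{equation}
With $\nu=\pa_z-\beta^a\pa_a$, the unit normal is $n=\nu/\alpha$ and the extrinsic curvature is
\begin{equation}
K_{ab}=-\frac1{2\alpha}\left(\nu h_{ab}-2h_{c(a}\pa_{b)}\beta^c\right).\label{K}
\end{equation}
For arbitrary constants $\Lambda$ and $\lambda$, the bulk EFE and the $Z_2$-symmetric JC are
\begin{equation}
{\cal R}_{AB}=\tfrac23\Lambda g_{AB},\qquad
K_{ab}=S_{ab}\equiv\tfrac12\left(T_{ab}-\tfrac13(T-\lambda)h_{ab}\right)\ \mbox{ on }\Upsilon.\label{full}
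\end{equation}

The matter consists of finitely many scalar fields $\phi$, with a smooth potential $V$, and further tensor fields $\psi$. Either kind may be absent. With a dot denoting the sum over scalars,
\begin{gather}
\Box_h\phi=V'(\phi),\qquad A^a(h,\psi)\pa_a\psi=\Xi(h,\pa h,\psi),\label{matter}\\
T_{ab}=\pa_a\phi\cdot\pa_b\phi-\left(\tfrac12(\pa\phi)^2+V\right)h_{ab}+T^\psi_{ab}(h,\psi).
\end{gather}
The equations for $\psi$ are to be covariant and to take the form (\ref{matter}), with smooth coefficients, in every chart in which $t$ is a time function. We make two assumptions on them.

\hd{(M1)} The matrices $A^a$ are symmetric, and $A^a\xi_a$ is positive definite for every nonzero causal covector $\xi$ in the same half-cone as $dt$.

\noindent{\bf (M2)} For any metric $h$, the equations for $\psi$ imply $D^aT^\psi_{ab}=0$.

\medskip
These hold for a perfect fluid with $\rho+P>0$ and $0<c_s^2=dP/d\rho<1$. To see this, let $v$ be the velocity and take $\psi=(P,v_i)$. Divide the energy equation by $\rho+P$, and contract the Euler equation with the covectors $\pa v_a/\pa v_i$, which span $v^\perp$. The resulting system is symmetric, and $A^a\xi_a$ is the quadratic form
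\[
v^a\xi_a\left[\frac{(\delta P)^2}{(\rho+P)c_s^2}+(\rho+P)|\delta v|^2\right]+2\,\delta P\,\xi_a\delta v^a,\qquad \delta v\perp v.
\]
This is positive when $v^a\xi_a>c_s|\xi^\perp|$, which gives (M1). In particular $P=(\gamma-1)\rho$ is allowed for $\rho>0$ and $1<\gamma<2$, as are non-interacting mixtures.

{\it Data} consist of a 4-manifold $\Sigma$ with boundary $\Sigma_0$, together with its Riemannian metric and second fundamental form. On $\Sigma_0$ one also gives the angle between $\Sigma$ and $\Upsilon$, the fields $\psi$ and $\phi$, and the normal derivative of $\phi$ within $\Upsilon$. Everything is smooth up to the boundary.

We call a function {\it flat} on a set if it vanishes there with all its derivatives. A {\it formal solution} is a smooth $(g,\phi,\psi)$ which satisfies (\ref{full}) and (\ref{matter}) up to errors flat on $\Sigma$. Data are {\it compatible} if a formal solution induces them. This expresses the constraints and the corner conditions of all orders, and is plainly necessary for a smooth solution to exist. We construct many such data in Sec 6.

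\section{Reformulation of the brane-bulk system}

Fix a formal solution, whose quantities we mark with a ring, and a point $p\in\Sigma_0$. Choose coordinates centred at $p$ with $\Sigma=\{t=0\}$ and $\mathring h_{ab}(p)=\eta_{ab}$.

\hd{Step I:} We use gauge source functions \cite{Fr}. Put $\Gamma^A=-\Box_gx^A$ and $C^A=\Gamma^A-\mathring\Gamma^A$, and replace the EFE by
\begin{equation}
{\cal R}_{AB}-\nabla_{(A}C_{B)}=\tfrac23\Lambda g_{AB}.\label{red}
\end{equation}
As unknowns we take $u=(m_{ab},\sigma,\beta^a)$, where $m_{ab}=\alpha h_{ab}$ and $\sigma=\ln\alpha$. Then (\ref{red}) consists of 15 wave equations
\begin{equation}
\alpha^2g^{AB}\pa_A\pa_Bu={\cal F}(x,u,\pa u).\label{R1}
\end{equation}

\hd{Step II:} Apply the identity $\Box_gf=n(nf)-K\,nf+\Box_hf+h^{ab}\pa_a\sigma\,\pa_bf$ to the coordinates. This gives
\begin{equation}
\alpha^2\Gamma^z=\nu\sigma+\alpha K,\qquad
\Gamma^a+\beta^a\Gamma^z=\alpha^{-2}\nu\beta^a-\Box_hx^a-h^{ab}\pa_b\sigma.\label{Gam}
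\end{equation}
On $\Upsilon$ we impose the JC and $C^z=0$. The part of $S_{ab}$ containing $\pa\phi$ is $\frac12\pa_a\phi\cdot\pa_b\phi-\frac1{12}(\pa\phi)^2h_{ab}$, whose trace is $\frac16(\pa\phi)^2$. By (\ref{K}) and (\ref{Gam}), these 11 conditions are therefore equivalent to
\begin{equation}
\nu m_{ab}=\alpha J_{ab}+{\cal F}_{ab},\qquad \nu\sigma=-\tfrac16\alpha(\pa\phi)^2+{\cal F}_\sigma.\label{R2}
\end{equation}
Here ${\cal F}_{ab}$ and ${\cal F}_\sigma$ are functions of $(x,u,\phi,\psi)$ alone, and
\begin{equation}
J_{ab}=2h_{c(a}\pa_{b)}\beta^c-\alpha\,\pa_a\phi\cdot\pa_b\phi.
\end{equation}
The terms $(\pa\phi)^2h_{ab}$ have cancelled from the first equation, which is the reason for using $m_{ab}$.

\hd{Step III:} Four boundary conditions remain to be chosen. In \cite{FS} the shift is set to zero. We instead put $Z^0=2J_{00}+\frac12\sum_iJ_{ii}$ and $Z^i=J_{0i}$, and require
\begin{equation}
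h_{ab}(Z^b-\mathring Z^b)=0\ \mbox{ on }\Upsilon.\label{R3}
\end{equation}
The derivatives of $\beta$ enter this as $\hat A^a\pa_a\beta$ with $\hat A^a$ symmetric. In terms of $\beta_a=h_{ab}\beta^b$, the quadratic form $\hat A^a\xi_a$ is $\xi_0(4\beta_0^2+\sum\beta_i^2)+2\beta_0\sum\xi_i\beta_i$. It is positive for $2\xi_0>|\vec\xi\,|$, so $\hat A^a$ has property (M1) at $p$.

\hd{Step IV:} We keep the equation for $\psi$, and use (\ref{Gam}) to replace that for $\phi$ by
\begin{equation}
h^{ab}\pa_a\pa_b\phi+\left(\alpha^{-2}\nu\beta^a-h^{ab}\pa_b\sigma-\mathring\Gamma^a-\beta^a\mathring\Gamma^z\right)\pa_a\phi=V'.\label{R4}
\end{equation}
This says that $\Box_h\phi-V'=-(C^a+\beta^aC^z)\pa_a\phi$.

\medskip
Equations (\ref{R1}), (\ref{R2}), (\ref{R3}), (\ref{R4}) and the equation for $\psi$ form the {\it reduced system}. The formal solution satisfies it up to flat errors.

\hd{Lemma.} {\it A smooth solution of the reduced system which differs from the formal solution by terms flat on $\Sigma$ solves (\ref{full}) and (\ref{matter}) near $p$.}

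\hd{Proof.} The Bianchi identity and (\ref{red}) give $\Box_gC_A+{\cal R}_A{}^BC_B=0$, and $C$ has zero Cauchy data. On $\Upsilon$ we have $C^z=0$ and $K_{ab}-Kh_{ab}=\frac12(T_{ab}-\lambda h_{ab})$. The Codazzi equation thus makes ${\cal R}_{aB}n^B$ a constant multiple of $D^bT_{ab}$. By (M2) and (\ref{R4}), $D^bT_{ab}=-C^b\pa_b\phi\cdot\pa_a\phi$.

On the other hand, (\ref{red}) gives $2{\cal R}_{aB}n^B=n^B\nabla_BC_a+n^B\nabla_aC_B$. The last term is algebraic in $C$, because $n^BC_B=0$ along $\Upsilon$. Hence $\nu C_a=M_a{}^bC_b$ on $\Upsilon$ for some smooth matrix $M$. The unknowns $C^z$ and $(e^{-zM})_a{}^bC_b$ then obey a linear homogeneous wave system with homogeneous Dirichlet and Neumann conditions respectively. The energy estimate with multiplier $\pa_t$ on a truncated cone has no flux through $\Upsilon$, so $C=0$ near $p$. $\Box$

\section{Solution of the linearized system}

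We linearize the reduced system about any smooth configuration, which need not be a solution. Let $y=(y_m,y_\sigma,y_\beta)$, $q$ and $w$ be the variations of $u$, $\phi$ and $\psi$. On $\Upsilon$ define
\begin{equation}
b^a=y_\beta^a-\alpha\,\pa^a\phi\cdot q.\label{b}
\end{equation}
We write $[\,\cdots]$ for a linear combination of the listed quantities with smooth coefficients. The variation of $J_{ab}$ is then $2h_{c(a}\pa_{b)}b^c+[y,q]$. {\it The derivatives of $q$ have cancelled}, and by Step III the remaining field $b$ propagates more slowly than light.

Treating $b$ as an independent unknown, we obtain for $U=(y,q,w,b)$ a system ${\cal L}U=f$ of the form
\begin{equation}
\begin{aligned}
Wy+[y,\pa_Ay]&=f_0,\\
y_\beta+[b,q]&=f_1,\\
\nu y_m+[y,q,w,\pa_ab]&=f_2,\\
\nu y_\sigma+X\cdot q+[y,q,w]&=f_3,\\
\hat Wq-Xy_\sigma+[y,q,\pa_aq,\pa_Ay_\beta]&=f_4,\\
Aw+[y,\pa_ay,w]&=f_5,\\
\hat Ab+[y,q]&=f_6.
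\end{aligned}\label{lin}
\end{equation}
The first equation holds in the bulk and the others on $\Upsilon$. The second, with $f_1=0$, is (\ref{b}), and the fifth has been multiplied by $\alpha/3$. The operators are $A=A^a\pa_a$, $\hat A=\hat A^a\pa_a$ and
\[
W=\tilde g^{AB}\pa_A\pa_B,\qquad \hat W=\tfrac13\alpha h^{ab}\pa_a\pa_b,\qquad X=\tfrac13\alpha(\pa^a\phi)\pa_a,
\]
where $\tilde g^{AB}=\alpha^2g^{AB}$. Thus $\tilde g^{zz}=1$ and $\nu=\tilde g^{zA}\pa_A$. The {\it frozen} operators are those of the formal solution at $p$. Both $dt$ and $\pa_t$ are timelike for them.

Let ${\cal H}$ denote the tuples of functions on the slab $[0,1]\times\R^3\times[0,\infty)$, or on its face $z=0$ as appropriate, which have all derivatives in $L^2$ and are flat at $t=0$.

\hd{Proposition.} {\it There are $\delta>0$ and $r\in\mathbb N$ with the following property. Let the coefficients $a$ of (\ref{lin}) be smooth and bounded with all derivatives on the slab. Let those of $W,\hat W,A,\hat A$ lie within $\delta$ of their frozen values. Then for each $f\in{\cal H}$ there is a unique solution $U\in{\cal H}$, and
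\begin{equation}
\|U\|_{H^k}\leq C_k\left(\|f\|_{H^{k+r}}+\|a\|_{C^{k+r}}\|f\|_{H^r}\right),\qquad k\geq0,\label{tame}
\end{equation}
where $C_k$ depends on $a$ only through a bound for $\|a\|_{C^r}$.}

\medskip
The proof occupies Steps V--IX.

\hd{Step V (scaling):} Using Seeley's extension operator and a cutoff, extend the problem to all $t\in\R$ with $f$ supported in $0\leq t\leq2$. For $|t|\geq2$ we arrange that $W,\hat W,A,\hat A$ are frozen and that $X$ and the brackets vanish. In the third and fourth equations we replace $\nu$ by $\nu_\mu=\nu-\mu\pa_t$, with $0\leq\mu\leq\delta$. This damping is needed only in Step IX, and the estimates before that are uniform in $\mu$.

Now substitute
\[
x\to\varepsilon x,\qquad q\to\varepsilon^{1/2}q,\qquad b\to\varepsilon^{1/2}b,\qquad w\to\varepsilon^{-1/2}w,
\]
and multiply the seven equations by $\varepsilon^2,1,\varepsilon,\varepsilon,\varepsilon^{3/2},\varepsilon^{3/2},\varepsilon^{1/2}$ respectively. The form (\ref{lin}) is preserved. The coefficients of $X$ and of all brackets become $O(\varepsilon^{1/2})$, and derivatives of coefficients become $O(\varepsilon)$. For a fixed large $\ell$, we may thus assume that all coefficients are within $O(\delta)$ in $C^\ell$ of those of the frozen, uncoupled system.

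Let $\|\cdot\|_s$ and $|\cdot|_s$ be the $H^s$ norms of $e^{-t}$ times a function, over $\R^4\times[0,\infty)$ and $\R^4$ respectively. Let $\langle\cdot,\cdot\rangle$ be the inner product belonging to $|\cdot|_0$. A Fourier multiplier $\Theta(\xi)$ in the variables $x^a$ will act as $e^t\Theta(-i\pa)e^{-t}$, so that it commutes with $\pa_A$. In Steps VI--VIII all norms of $U$ are assumed finite.

We use the trace inequalities
\begin{equation}
|y|_{1/2}\leq C\|y\|_1,\qquad |\nu y|_{-1/2}\leq C(\|Wy\|_0+\|y\|_1),\label{trace}
\end{equation}
the second of which follows from Green's formula. We also use the standard commutator estimate \cite{Tay}: the commutator of a multiplier of order $j$ with a function has order $j-1$, and its norm is bounded by finitely many derivatives of the gradient of that function. Since $\tilde g^{zz}=1$, it gives for a multiplier $\Theta$ of order zero
\begin{equation}
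\|(W\Theta-\Theta W)y\|_0+|(\nu\Theta-\Theta\nu)y|_{1/2}\leq C\delta\|y\|_1.\label{comm}
\end{equation}
Likewise the commutators of $\Theta$ with $A,\hat A,X$ have order zero, that with $\hat W$ has order one, and all have norm $O(\delta)$.

\hd{Step VI (fast and slow frequencies):} By (M1) and compactness there is $0<\theta<1$ such that the frozen $A^a\xi_a$ and $\hat A^a\xi_a$ are at least $c|\xi|$ for $\xi_0\geq\theta|\vec\xi\,|$. Fix $\theta'\in(\theta,1)$. Choose a smooth, real, even $\Theta(\xi)$, homogeneous of degree zero for $|\xi|\geq1$, with
\[
{\rm supp}\,\Theta\subset\{|\xi_0|\geq\theta|\vec\xi\,|\}\cup\{|\xi|\leq1\},\qquad
{\rm supp}(1-\Theta)\subset\{|\xi_0|\leq\theta'|\vec\xi\,|\}.
\]
We call $\Theta y$ and $(1-\Theta)y$ the fast and slow parts of $y$, and put
\[
|f|_{s,s'}=|f|_s+|\Theta f|_{s'},\qquad s\leq s'\leq s+1.
\]
By the commutator estimate, multiplication by a function is bounded, in each of these norms that we use, by a multiple of its $C^\ell$ norm.

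{\it The operators $A$ and $\hat A$ are elliptic on fast parts.} First, $\langle Aw,w\rangle=\langle(A^0-\frac12\pa_aA^a)w,w\rangle\geq c|w|_0^2$. Commuting with $(1+|\xi|^2)^{s/2}$ gives $|w|_s\leq C|Aw|_s$ for $s=\pm\frac12$. Next, the weighted frozen symbol is $A^0+iA^a\xi_a$. The real and imaginary parts of its quadratic form show that its inverse is $O((1+|\xi|)^{-1})$ on ${\rm supp}\,\Theta$. Hence $|\Theta w|_{s+1}\leq C|A\Theta w|_s+C\delta|\Theta w|_{s+1}$. The same holds for $\hat A$, so
\begin{equation}
|w|_{-1/2,1/2}\leq C|Aw|_{-1/2},\qquad |b|_{1/2,3/2}\leq C|\hat Ab|_{1/2}.\label{E1}
\end{equation}

{\it The operators $W$ and $\hat W$ are elliptic on slow parts.} Let $y$ be a slow part and $Y=e^{-t}y$. Integration by parts gives
\[
-\int e^{-2t}y\,Wy=\int\left(\tilde g^{AB}\pa_AY\pa_BY-\tilde g^{00}Y^2\right)+\langle\nu y,y\rangle+O(\delta)\|y\|_1^2.
\]
The frozen quadratic form is $(\nu Y)^2+\alpha^2\eta^{ab}\pa_aY\pa_bY$, and $\eta^{ab}\xi_a\xi_b\geq c|\xi|^2$ on ${\rm supp}(1-\Theta)$. Since $\tilde g^{00}<0$, Plancherel's theorem shows that the integral on the right is at least $c\|y\|_1^2$. The argument for $\hat W$ is the same, with no boundary term. Using (\ref{trace}), we find for slow parts
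\begin{equation}
\|y\|_1\leq C\left(\|Wy\|_0+\min\{|y|_{1/2},|\nu_\mu y|_{-1/2}\}\right),\qquad |q|_1\leq C|\hat Wq|_{-1}.\label{slow}
\end{equation}

\hd{Step VII (energy estimates):} Let $\tau_{AB}=\pa_Ay\,\pa_By-\frac12\tilde g_{AB}\tilde g^{CD}\pa_Cy\,\pa_Dy$, and let $e=\pa_t+\kappa\nu$ with $|\kappa|$ small, so that $e$ is timelike. Integrating the divergence of $\tau_{AB}e^B$ against the weight gives
\begin{equation}
c\|y\|_1^2+\langle\nu y,\pa_ty\rangle+\frac\kappa2\left(|\nu y|_0^2-\langle\alpha^2h^{ab}\pa_ay,\pa_by\rangle\right)\leq C\|Wy\|_0\|y\|_1.\label{en}
\end{equation}
On the brane we similarly have
\begin{equation}
c|q|_1^2+\langle\hat Wq,\pa_tq\rangle\leq0.\label{enq}
\end{equation}

For $\kappa>0$, (\ref{en}) gives the Dirichlet estimate $\|y\|_1+|\nu y|_0\leq C(\|Wy\|_0+|y|_1)$. Apply this to the fast part of $y_\beta$ and (\ref{slow}) to its slow part. With (\ref{trace}) and (\ref{comm}) we obtain
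\begin{equation}
\|y_\beta\|_1+|\pa_zy_\beta|_{-1/2,0}\leq C\left(\|Wy_\beta\|_0+|y_\beta|_{1/2,1}\right).\label{E2}
\end{equation}

The fields $y_\sigma$ and $q$ must be estimated together. Write $f'=\nu_\mu y_\sigma+X\cdot q$ and $f''=\hat Wq-Xy_\sigma$, and add (\ref{enq}) to (\ref{en}) with $\kappa=0$. The inner products sum to
\[
\mu|\pa_ty_\sigma|_0^2+\langle f',\pa_ty_\sigma\rangle+\langle f'',\pa_tq\rangle
+\Big\{\langle Xy_\sigma,\pa_tq\rangle-\langle X\cdot q,\pa_ty_\sigma\rangle\Big\}.
\]
Neither term in braces is controlled by the energies. But when we integrate the derivatives off $y_\sigma$, the second derivatives of $q$ cancel between the two. Their difference is therefore at most $C\delta|y_\sigma|_0|q|_1$ in absolute value. Also $|\langle f',\pa_ty_\sigma\rangle|\leq C|f'|_{1/2}\|y_\sigma\|_1$. Thus
\[
\|y_\sigma\|_1+|q|_1\leq C\left(\|Wy_\sigma\|_0+|f'|_{1/2}+|f''|_0\right).
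\]
We apply this to the fast parts of $y_\sigma$ and $q$, and (\ref{slow}) to their slow parts. All commutators, and the $X$ terms in the slow estimate, are $O(\delta)(\|y_\sigma\|_1+|q|_1)$ and can be absorbed. Hence
\begin{equation}
\|y_\sigma\|_1+|q|_1\leq C\left(\|Wy_\sigma\|_0+|f'|_{-1/2,1/2}+|f''|_{-1/2,0}\right).\label{E3}
\end{equation}
The case $X=0$, $q=0$ of this estimate applies to $y_m$.

Now define
\begin{align*}
\|U\|_{\rm sol}={}&\|y\|_1+|y_\beta|_{1/2,1}+|\pa_zy_\beta|_{-1/2,0}+|q|_1+|w|_{-1/2,1/2}+|b|_{1/2,3/2},\\
\|f\|_{\rm dat}={}&\|f_0\|_0+|f_1|_{1/2,1}+|f_2|_{-1/2,1/2}+|f_3|_{-1/2,1/2}\\
&+|f_4|_{-1/2,0}+|f_5|_{-1/2}+|f_6|_{1/2}.
\end{align*}
Each entry of each bracket in (\ref{lin}), measured in the norm assigned to its own equation, is bounded by $C\|U\|_{\rm sol}$. The brackets have coefficients $O(\delta)$. So for small $\delta$, (\ref{E1}), (\ref{E2}) and (\ref{E3}) give
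\begin{equation}
\|U\|_{\rm sol}\leq C\|{\cal L}U\|_{\rm dat}.\label{basic}
\end{equation}
This fixes $\delta$ once and for all.

\hd{Step VIII (higher derivatives and uniqueness):} Let $N_k=\sum_{|I|\leq k}\|\pa^IU\|_{\rm sol}$, the derivatives being in the $x^a$, and let $a_j=\|\pa a\|_{C^{\ell+j}}$. A term of $({\cal L}\pa^I-\pa^I{\cal L})U$ with $j+1$ derivatives on a coefficient has data norm at most $C_ka_jN_{k-j}$. Here we use that $\pa_z^2$ has a constant coefficient. Both sequences obey the usual interpolation inequalities, the $N_j$ by Fourier transformation in $x^a$. Thus $a_jN_{k-j}\leq C_k(a_0N_k+a_kN_0)$.

Since $a_0=O(\varepsilon)$, we can absorb $C_ka_0N_k$ by choosing $\varepsilon$ in terms of $k$ and the $C^{\ell+1}$ norm of the original coefficients. Then (\ref{basic}) yields
\[
N_k\leq C_k\Big(\sum_{|I|\leq k}\|\pa^If\|_{\rm dat}+a_k\|f\|_{\rm dat}\Big).
\]
The remaining derivatives of $y$ follow by solving the bulk equation for $\pa_z^2y$ and inducting on the number of $z$-derivatives, with the same interpolation for products. Undoing the scaling and restricting to the slab gives (\ref{tame}).

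For uniqueness, let $U$ be sufficiently regular, vanish for $t\leq0$ and satisfy ${\cal L}U=0$ for $t\leq t_1$. Extend it with bounded support in $t$. In the original coordinates (\ref{basic}) implies $\|e^{-t/\varepsilon}U\|_{L^2}\leq C\varepsilon^{-j}e^{-t_1/\varepsilon}$ for some fixed $j$. Letting $\varepsilon\to0$ shows that $U=0$ for $t<t_1$.

\hd{Step IX (existence):} First take $\mu>0$. Without $X$ and the brackets, (\ref{lin}) splits into classical problems. These are the Cauchy problems for $\hat W$, $A$ and $\hat A$, and the wave equation with a Dirichlet or a strictly dissipative boundary condition. The last two are strongly well posed \cite{Sak,KRSW}. That is, sources supported in $t\geq0$ give solutions supported in $t\geq0$, with
\[
\|y\|_1+|\pa_Ay|_0\leq C_\mu\left(\|Wy\|_0+|y|_1\right)\quad\mbox{or}\quad\leq C_\mu\left(\|Wy\|_0+|\nu_\mu y|_0\right)
\]
respectively, and likewise after $k$ tangential derivatives. (The second estimate is (\ref{en}) with $0<-\kappa\ll\mu$.)

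Measure $U$ by $\|y\|_1+|\pa_Ay|_0+|q|_1+|w|_0+|b|_1$. Measure $f_1$ and $f_6$ in $|\cdot|_1$ and the other sources in weighted $L^2$, with $k$ tangential derivatives included throughout. In these norms $X$ and all the brackets are $O(\varepsilon^{1/2})$. For $\varepsilon$ small in terms of $k$ and $\mu$, a Neumann series therefore solves the damped system.

By uniqueness the solutions for different large $k$ coincide, so the solution is smooth. For $t\geq2$ it obeys uncoupled homogeneous equations with constant coefficients and non-increasing energies. Its Sobolev norms thus grow at most polynomially, and all its weighted norms are finite for every $\varepsilon$. Hence (\ref{tame}) holds uniformly in $\mu$. A weak limit as $\mu\to0$ solves (\ref{lin}), which proves the Proposition. $\Box$

\section{Well-posedness of the full system}

\hd{Theorem 1.} {\it Let the brane matter be as in Sec 2, and let $\Lambda$ and $\lambda$ be arbitrary.

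{\rm(a)} Every compatible data set is induced by a smooth solution of (\ref{full}) and (\ref{matter}) on a future neighbourhood of $\Sigma$.

{\rm(b)} Any two such solutions agree near $\Sigma$, up to a diffeomorphism which fixes $\Sigma$ and maps brane to brane.

{\rm(c)} Let compatible data converge in $C^\infty$ to compatible data near a point of $\Sigma$. Then, in suitable coordinates, their solutions eventually exist on a common neighbourhood of that point and converge there in $C^\infty$.}

\hd{Proof.} Near interior points of $\Sigma$ this is the classical Cauchy theory \cite{CB}. Local solutions patch together in the usual way once local uniqueness is known, because an isometry fixing a piece of $\Sigma$ and its future normal is unique. So it suffices to work near $p\in\Sigma_0$.

{\it Taylor series.} We first show that the data determine a formal solution up to diffeomorphism and flat terms. Extend the metric smoothly across the brane and use Gaussian coordinates based on $\Sigma$. The EFE determine the Taylor series of $g$ in $t$. The brane is a graph $z=\zeta(t,x^i)$, and $\zeta$ and $\pa_t\zeta$ are fixed at $t=0$ by $\Sigma_0$ and the angle. The $00$ component of the JC gives $\pa_t^2\zeta$ in terms of $\zeta,\pa\zeta,\phi,\pa\phi,\psi$. Equations (\ref{matter}) then give $\pa_t^2\phi$ and $\pa_t\psi$. Repeated differentiation determines the series of $\zeta$, $\phi$ and $\psi$. Replacing $z$ by $z-\zeta$ proves the claim.

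{\it Existence.} Write the reduced system as ${\cal N}(\Phi)=0$, with $\Phi=(u,\phi,\psi)$. Cut off the formal solution $\mathring\Phi$ to its value at $p$ outside a small neighbourhood of $p$. The coefficients of $W,\hat W,A,\hat A$ depend only on the undifferentiated fields, so we can keep them within $\delta/2$ of their frozen values. Consider
\begin{equation}
\Phi'\longmapsto{\cal N}(\mathring\Phi+\Phi')-{\cal N}(\mathring\Phi),\qquad\Phi'\in{\cal H}.\label{map}
\end{equation}
We use the Nash--Moser theorem in the following form \cite[II.3.1.1, III.1.1.1]{Ham}. A smooth tame map between tame Fr\'echet spaces has a smooth local inverse if its derivative is invertible throughout an open set, with a continuous tame family of inverses.

The spaces ${\cal H}$ are tame, since Seeley extension exhibits them as tame direct summands of products of spaces $H^\infty(\R^j)$. The map (\ref{map}) is smooth tame, being built from differential operators and traces. Near $\Phi'=0$ the Proposition, with $f_1=0$, gives a tame family of inverses of its derivative. This family is continuous by the resolvent identity. So the image of (\ref{map}) contains a neighbourhood of zero.

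Let $\omega$ be a cutoff equal to 1 near $p$ and supported where $\mathring\Phi$ was not modified. Let $\omega_0\in C_c^\infty(\R)$ equal 1 near 0. As $\omega\,{\cal N}(\mathring\Phi)$ is flat at $t=0$, the function $-\omega_0(t/t_1)\,\omega\,{\cal N}(\mathring\Phi)$ tends to zero in ${\cal H}$ as $t_1\to0$. For small $t_1$ it is the image of some $\Phi'$. Then ${\cal N}(\mathring\Phi+\Phi')=0$ near $p$, and the Lemma gives (a).

{\it Continuity.} The Taylor coefficients found above depend continuously on the data. For a convergent sequence they can be summed by Borel's lemma with common cutoffs, giving a convergent sequence of formal solutions. Applying the Nash--Moser theorem with $\mathring\Phi$ carried along as a parameter gives (c).

{\it Uniqueness.} Take two solutions, labelled 1 and 2. By the first part we may place them in one chart with their difference flat on $\Sigma$. Use solution 1, smoothly extended, as the ringed solution. We seek new coordinates $\hat x(x)$ for solution 2 in which $\Gamma_2^A=\Gamma_1^A$ and
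\begin{equation}
\beta_2^a=\beta_1^a+\alpha_1\pa^a\phi_1\cdot(\phi_2-\phi_1)\ \mbox{ on }\Upsilon.\label{rel}
\end{equation}
This means solving $\Box_{g_2}\hat x^A=-\Gamma_1^A(\hat x)$, with $\hat z=0$ and $n_2\hat x^a+E^a\,n_2\hat z=0$ on $\Upsilon$. Here
\[
E^a(x,\hat x)=\beta_1^a(\hat x)+(\alpha_1\pa^a\phi_1)(\hat x)\cdot\left(\phi_2(x)-\phi_1(\hat x)\right),
\]
extended smoothly off the brane.

Put $\chi^a=\hat x^a+E^a\hat z$ and $\chi^z=\hat z$. This change of unknowns is invertible near $\hat z=0$. It yields semilinear wave equations for $\chi$ with $n_2\chi^a=0$ and $\chi^z=0$ on $\Upsilon$. The identity map solves this problem up to flat errors, so its Cauchy data satisfy all corner conditions. Picard iteration with the ordinary Dirichlet and Neumann energy estimates gives a smooth local solution with $\hat x-x$ flat.

In these coordinates $d=\Phi_2-\Phi_1$ is still flat on $\Sigma$, and we extend it by zero to the past. Both solutions obey every reduced equation except possibly (\ref{R3}), and (\ref{rel}) says that the field $b$ formed from $d$ vanishes. Thus $(d,0)$ solves (\ref{lin}), linearized about solution 1, with the last equation replaced by $\hat Ab=0$. The source is quadratic in $d$ and its first two derivatives.

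Change the independent variable $t$ to $t'=t+\sum(x^i)^2+z^2$. This preserves the form of (\ref{lin}) and the frozen operators. For small $t_1$, the part of the support of $d$ with $t'\leq t_1$ lies in a small neighbourhood of $p$, so we may cut off the coefficients outside a fixed such neighbourhood. On the slab $t_1-1\leq t'\leq t_1$, (\ref{tame}) and interpolation give, with $j=r+6$,
\[
\|d\|_{L^2}\leq C\|d\|_{H^j}^2\leq C'\|d\|_{L^2}\|d\|_{H^{2j}}.
\]
The constants do not depend on $t_1$, while $\|d\|_{H^{2j}}\to0$ as $t_1\to0$. Hence $d=0$ near $p$, which proves (b). $\Box$

\section{Truncations, and an example with dust}

On any brane the matter equations hold, as does the Gauss constraint
\begin{equation}
R=2\Lambda+(S^a{}_a)^2-S_{ab}S^{ab},\label{gauss}
\end{equation}
which is the trace of the BEFE. For analytic fields it is known that these suffice for a local bulk to exist, by the Cauchy--Kovalevskaya theorem in the $z$ direction \cite{SW,AT2}. That method does not apply to smooth fields. Theorem 1 provides the following replacement.

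\hd{Theorem 2.} {\it Let smooth 4-d fields $(h,\phi,\psi)$ satisfy (\ref{matter}) and (\ref{gauss}) up to errors flat on a spacelike 3-surface $\Sigma_0$. Near any $p\in\Sigma_0$ there is a smooth solution of the full system whose brane fields agree with $(h,\phi,\psi)$ to infinite order on $\Sigma_0$.}

\hd{Proof.} Let $\Sigma_0=\{t=0\}$. Put $g^*=dz^2+h(z)$, with $h(0)=h$ and $\pa_zh_{ab}(0)=-2S_{ab}$. The tangential Ricci equations determine the higher $z$-derivatives, and Borel's lemma realizes them by a smooth metric. By the Bianchi identity, the errors in the Gauss and Codazzi constraints obey a homogeneous linear first-order system in $z$, up to terms flat at $z=0$. At $z=0$ these errors are flat on $\Sigma_0$, by (\ref{gauss}) and energy-momentum conservation. So $g^*$ satisfies the EFE to infinite order on $\Sigma_0$.

Let $d^*$ be the data induced by $g^*$ on $t=0$, and let ${\cal C}$ be the constraint map for that hypersurface. The function $e^*$ equal to ${\cal C}(d^*)$ for $z\geq0$ and to zero for $z<0$ is smooth. After rescaling about $p$, $e^*$ is as small, and $d^*$ as close to Euclidean data, as we wish on a fixed ball.

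Let ${\cal C}_0$ be the linearization of ${\cal C}$ at Euclidean data. Mao and Tao \cite{MT} give a right inverse ${\cal K}$ of ${\cal C}_0$ by convolution with homogeneous kernels, smooth away from the origin and supported in a chosen convex cone. Locally it gains two derivatives for the metric and one for the second fundamental form. We take the cone inside $z\geq0$ and, following their method, solve
\[
f=-\omega\left\{e^*+{\cal C}(d^*+{\cal K}f)-{\cal C}(d^*)-{\cal C}_0{\cal K}f\right\},
\]
where $\omega$ is a cutoff equal to 1 near $p$. The right side is a contraction on a small ball of $H^3$ functions supported in the fixed ball. Iteration from zero preserves support in $z\geq0$. The equation depends smoothly on translations of $\omega$, $e^*$ and $d^*$. By the implicit function theorem the translates of $f$ then depend smoothly on the translation in $H^3$, so $f$ is smooth.

Thus ${\cal K}f$ is smooth and flat at $z=0$, and $d^*+{\cal K}f$ satisfies the constraints for $z\geq0$ near $p$. Evolve these data formally in the Gaussian time of $g^*$ and apply Borel's lemma. The resulting metric agrees with $g^*$ to infinite order on $\Sigma_0$. With the given brane and matter fields it is therefore a formal solution. The solution constructed in Theorem 1 differs from it by flat terms. $\Box$

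\medskip
To see how much freedom this leaves, write $h=-dt^2+h_{ij}dx^idx^j$. Then $R$ equals $h^{ij}\pa_t^2h_{ij}$ plus terms with fewer time derivatives. So (\ref{gauss}) and (\ref{matter}) recursively fix only the traces of $\pa_t^kh_{ij}$ for $k\geq2$ and the higher time derivatives of the matter. The initial $h_{ij}$, $\pa_th_{ij}$ and matter data are free, and so is the trace-free part of every $\pa_t^kh_{ij}$ with $k\geq2$.

Now take any split $G_{ab}=L_{ab}+Q_{ab}+B_{ab}$ in which the `brane' term $L_{ab}+Q_{ab}$ is a smooth function of $h_{ab}$ and $T_{ab}$, such as those of \cite{AT1}. The trace-free part of $G_{ij}$ is that of $\frac12\pa_t^2h_{ij}$, plus terms with fewer time derivatives. It follows that {\it the trace-free part of $B_{ij}$ and all its time derivatives can be assigned arbitrary smooth values near $p$ on $\Sigma_0$.} Hence no truncation $B_{ab}=0$ is a consequence of the full system.

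Moreover, for each $k\geq1$ there are two solutions whose brane fields agree on $\Sigma_0$ through order $k$, but whose brane metrics differ at order $k+1$. So no closed theory on the brane, with Cauchy data involving finitely many time derivatives of $(h,\phi,\psi)$, can reproduce all solutions.

\medskip
We finally show that the condition $c_s>0$ reflects a real obstruction. Take $\Lambda=0$ and the flat bulk
\[
g=-r^2dt^2+dr^2+\delta_{ij}dx^idx^j,\qquad r=1+z\geq1.
\]
The brane has $K^t{}_t=-1$ and $K^i{}_j=0$. It solves (\ref{full}) with static dust, $\rho=2$ and $\lambda=-2$. Let $\Omega=e^{st+ikx^1}{\rm K}_s(kr)/{\rm K}_s(k)$, where ${\rm K}_s$ is the modified Bessel function, so that $\Box_g\Omega=0$. We use $\Omega$ as a master variable of the kind introduced in \cite{master}. With $M,N\in\{t,r\}$, put
\[
\delta g_{MN}=\nabla_M\nabla_N\Omega-\tfrac23k^2\Omega\,g_{MN},\qquad \delta g_{ij}=\tfrac13k^2\Omega\,\delta_{ij},\qquad\delta g_{Mi}=0.
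\]
This has trace $\frac23k^2\Omega$ and divergence $\frac13k^2\nabla_A\Omega$, and it is annihilated by $\Box_g$. It therefore solves the linearized EFE in de Donder gauge. At $r=1$, with a prime denoting $\pa_r$, (\ref{K}) gives
\[
\delta K^i{}_j=-\tfrac16k^2\Omega'\delta^i_j,\qquad
\delta K^t{}_t=-\tfrac12(s^2-1)\Omega'+\tfrac13k^2(\Omega'-\Omega).
\]
The $ti$ components of the JC define the velocity perturbation, and the others give
\begin{equation}
\delta\rho=-k^2\Omega',\qquad\delta P=(s^2-1)\Omega'+\tfrac23k^2\Omega.
\end{equation}
The linearized fluid equations follow from the Codazzi equation. So we have a dust perturbation exactly when
\[
(s^2-1)\,\varpi=\tfrac23k^2,\qquad \varpi\equiv-\frac{\Omega'}{\Omega}=s+k\,\frac{{\rm K}_{s-1}(k)}{{\rm K}_s(k)}.
\]
For $s\geq1$ we have $s\leq\varpi\leq s+k$. There is thus a root $s>1$ for every $k>0$. For large $k$ the lower bound on $\varpi$ gives $s\leq k$, and the upper bound then gives $s^2\geq k/3$.

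Every $C^j$ norm of the initial data of these modes grows at most polynomially in $k$. Multiply the modes by $e^{-k^{1/4}}$. The data then tend to zero in $C^\infty$, while the gauge-invariant $\delta\rho$ diverges at every $t>0$. {\it The linearized problem about this dust brane is ill posed.} The growth is a relativistic counterpart of the Jeans instability of a cold thin sheet \cite{Too}. It does not conflict with \cite{Def}, where $k$ is held fixed.

\section{Discussion}

The formulations of the SMS braneworld are all equivalent, but they are not equally useful for estimates. In ours, the variable $\alpha h_{ab}$ and the equation for the shift remove the derivatives of the scalar field perturbations from ten of the eleven Neumann conditions. In the eleventh, their contribution to the energy cancels against that of the scalar field equation. Fluids are controlled for a different reason: the bulk wave operator is elliptic at the frequencies of sound, and the fluid equations are elliptic at the frequencies of light.

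The full system is thus locally predictive for the fluids and scalar fields of Sec 2, whereas by Theorem 2 the brane fields alone are not. The two results together confirm the view of \cite{AT1,AT2} that the braneworld should be studied as a whole and evolved in time.

Our results are local in time and concern smooth data, and we have not sought optimal regularity. They do not cover branes without $Z_2$ symmetry, fluids with a vacuum boundary, or gauge fields, which propagate at the speed of light and so violate (M1). The dust example is linear and has negative tension. Since its mechanism acts at short wavelengths we expect it to occur on other backgrounds too, but we have not proved this.

\end{document}
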